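# An explicit nonnegative solution with interior nodal curves on an analytic domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poláčik and Terracini proved that the Dirichlet problem for $\Delta u+4u+h(y)=0$ on a symmetric analytic planar domain can have a nonnegative solution that vanishes on two interior curves. We give a short proof by writing down such a solution. Up to a dilation it is
$$\bigl(10\cos^2(\sqrt2\,x)-(4\cos 2y-1)^2\bigr)^2\cos y .$$
In this example $h$ is a trigonometric polynomial and the domain is strictly convex.

## 1. Known results and what is new

Let $\Omega\subset\mathbb R^N$ be a bounded domain that is convex in $x_1$ and symmetric about $\{x_1=0\}$. Write $x=(x_1,x')$ and consider
$$\Delta u+f(x',u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
with $f$ continuous and locally Lipschitz in $u$. Positive solutions are even in $x_1$ and strictly decreasing in $|x_1|$, by Gidas, Ni and Nirenberg [2] and Berestycki and Nirenberg [1].

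Poláčik [4] proved that nonnegative solutions are still even. He also gave examples, on domains with corners, of nonzero nonnegative solutions with interior zeros. There are no such examples when $N\ge2$, $\Omega$ is smooth and $f=f(u)$ [3]; see [5] for a survey. Poláčik and Terracini showed that smoothness of $\Omega$ alone does not exclude them.

**Theorem 1** ([6, Theorem 1.1]). *There exist a continuous function $h:\mathbb R\to\mathbb R$ and a bounded analytic domain $\Omega\subset\mathbb R^2$, convex in $x$ and symmetric about the $y$-axis, such that the problem*
$$\Delta u+4u+h(y)=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega$$
*has a nonnegative solution whose nodal set in $\Omega$ consists of two analytic curves.*

Here the nodal set is the zero set. An analytic domain is a Lipschitz domain whose boundary is an analytic submanifold of $\mathbb R^2$.

The only earlier proof I know is the one in [6]. It starts from Poláčik's solution $\frac12(\cos x-\cos\sqrt3y)^2$ on a rhombus. The $x$-derivative of this function is perturbed by five Helmholtz modes, whose frequencies are chosen inductively to make a $5\times5$ determinant nonzero. The perturbed nodal set is analysed near three degenerate zeros and then patched together. Finally, $u$ and $h$ are recovered by integrating from the implicitly defined boundary.

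We replace that construction by a formula. Put
$$p(x)=\sqrt{10}\,\cos(\sqrt2\,x),\qquad q(y)=4\cos2y-1,\qquad R=\Bigl(-\frac{\pi}{\sqrt2},\frac{\pi}{\sqrt2}\Bigr)\times\Bigl(-\frac\pi2,\frac\pi2\Bigr),$$
and define
$$D=\{(x,y)\in R:\ p(x)+q(y)>0\},\qquad U(x,y)=\bigl(p(x)^2-q(y)^2\bigr)^2\cos y .$$

**Theorem 2.** *Let $\kappa=2/\sqrt{33}$, $\Omega=\kappa^{-1}D$ and $u(x,y)=U(\kappa x,\kappa y)$.*

*(a) There is an even trigonometric polynomial $h$ such that $\Delta u+4u+h(y)=0$ on $\mathbb R^2$.*

*(b) $\Omega$ is a bounded analytic domain, convex in $x$ and in $y$, and symmetric about both axes.*

*(c) $u\ge0$ in $\Omega$, and $u=|\nabla u|=0$ on $\partial\Omega$. The nodal set of $u$ in $\Omega$ consists of exactly two disjoint analytic curves.*

Theorem 2 contains Theorem 1. It also gives the additional properties noted in [6]: the Neumann condition, symmetry and convexity in $y$, and evenness of $h$.

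What is new is the closed-form example and the resulting proof, which uses only elementary trigonometry and the implicit function theorem for one regular level set. The example also has two properties not asserted in [6]: both $u$ and $h$ are trigonometric polynomials, and $\partial\Omega$ has positive curvature (Section 3).

## 2. Proof of Theorem 2

**(a) The equation.** The double-angle formula gives
$$p^2-5=5\cos(2\sqrt2\,x),\qquad q^2-5=4\,(2\cos4y-2\cos2y+1).$$
Since $2\cos ny\cos y=\cos(n+1)y+\cos(n-1)y$, multiplying the second identity by $\cos y$ yields
$$(q^2-5)\cos y=4\cos5y. \tag{1}$$
Expand $U=\bigl((p^2-5)-(q^2-5)\bigr)^2\cos y$ and use (1) in the cross term:
$$U=\tfrac{25}{2}\cos(4\sqrt2\,x)\cos y-40\cos(2\sqrt2\,x)\cos5y+g(y), \tag{2}$$
where
$$g(y)=\bigl(\tfrac{25}{2}+(q^2-5)^2\bigr)\cos y .$$
The first two terms in (2) are annihilated by $\Delta+33$, because $32+1=8+25=33$. Hence
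$$\Delta U+33U+H(y)=0,\qquad H:=-g''-33g,$$
and $H$ is an even trigonometric polynomial. Since $33\kappa^2=4$, statement (a) holds with $h(y)=\kappa^2H(\kappa y)$.

Statements (b) and (c) are invariant under dilation, so we prove them for $D$ and $U$.

**(b) The domain.** Let $F=p+q$. On the vertical sides of $R$ we have $F\le3-\sqrt{10}<0$, and on the horizontal sides $F\le\sqrt{10}-5<0$. So $\overline D$ is a compact subset of $R$. Also $(0,0)\in D$.

The function $F$ is even in each variable, and
$$F_x=-2\sqrt5\,\sin(\sqrt2\,x),\qquad F_y=-8\sin2y$$
have in $R$ the signs of $-x$ and $-y$, respectively. Thus, with each point $(x,y)$, the open set $D$ contains the whole rectangle $[-|x|,|x|]\times[-|y|,|y|]$. It follows that $D$ is connected, convex in $x$ and in $y$, and symmetric about both axes.

The only critical point of $F$ in $R$ is the origin, where $F>0$. By the analytic implicit function theorem, $\partial D=R\cap\{F=0\}$ is an analytic curve, and $D$ lies locally on one side of it. So $D$ is an analytic domain.

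**(c) The zeros.** In $R$ we have $\cos y>0$ and
$$U=(p+q)^2\,(p-q)^2\cos y .$$
Therefore $U\ge0$ in $D$, and both $U$ and $\nabla U$ vanish on $\partial D$, where $p+q=0$.

The zeros of $U$ in $D$ are the points of $R$ where $p=q$ and $p+q>0$, that is, where $p=q>0$. In $R$ the inequality $q>0$ means $|y|<b:=\frac12\arccos\frac14$. For $|y|\le b$ we have $0\le q\le3<\sqrt{10}$, so the function
$$\xi(y)=\frac1{\sqrt2}\arccos\frac{4\cos2y-1}{\sqrt{10}}$$
is positive and analytic on a neighbourhood of $[-b,b]$. The nodal set of $U$ in $D$ therefore consists of the two disjoint analytic curves
$$\{(\xi(y),y):|y|<b\}\qquad\text{and}\qquad\{(-\xi(y),y):|y|<b\}.$$
Their endpoints satisfy $p=q=0$ and so lie on $\partial D$.

This proves Theorem 2, and with it Theorem 1. $\blacksquare$

## 3. Complements

Nothing in this section is needed for the proof above.

### Strict convexity

**Proposition 3.** *The boundary of $\Omega$ has positive curvature everywhere, and $\Omega$ is strictly convex.*

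*Proof.* It suffices to consider $D$. Inside $R$, the function $F$ has negative derivative along each open ray from the origin, so $\partial D$ is a simple closed curve. Its curvature with respect to the inner normal is
$$K=-\frac{p''(q')^2+q''(p')^2}{|\nabla F|^3}.$$
We have
$$p''=-2p,\quad (p')^2=2(10-p^2),\quad q''=-4(1+q),\quad (q')^2=4\bigl(16-(1+q)^2\bigr).$$
On $\partial D$, where $q=-p$, this gives
$$|\nabla F|^3K=8p\bigl(16-(1-p)^2\bigr)+8(1-p)(10-p^2)=8\,(p^2+5p+10)>0 .$$
A simple closed plane curve of positive curvature bounds a strictly convex domain. $\blacksquare$

### The function $h$

By (1), $(q^2-5)^2\cos y=16(2\cos4y-2\cos2y+1)\cos5y$. Hence
$$g(y)=\tfrac{57}{2}\cos y-16\cos3y+16\cos5y-16\cos7y+16\cos9y .$$
Thus $h(y)=\frac4{33}H\bigl(2y/\sqrt{33}\bigr)$, where
$$H(y)=-912\cos y+384\cos3y-128\cos5y-256\cos7y+768\cos9y .$$

### Where the formula comes from

Three ideas are taken from [4] and [6]: the link with the Helmholtz equation, the perfect square $(\cos x-\cos\sqrt3y)^2$, and the nodal pattern to aim for. The new step is to keep the perfect square and multiply it by a weight:
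$$a(y)\bigl(\cos kx-\tau(y)\bigr)^2=\tfrac12\,a\cos2kx-2a\tau\cos kx+(\text{a function of }y).$$
Where $a>0$, this function is nonnegative and its zero set is $\{\cos kx=\tau(y)\}$. If we take
$$a=\cos y,\qquad \tau=c\,\frac{\cos my}{\cos y},\qquad 4k^2+1=k^2+m^2,$$
then the two terms that depend on $x$ solve the same Helmholtz equation.

In the rhombus example $a$ is constant and $\tau$ oscillates between $-1$ and $1$. The corners occur where $\tau$ touches $1$. To remove them, $\tau$ should start below $1$ at $y=0$, descend to touch $-1$, and then cross $1$ transversally. This requires a growing amplitude, which the division by $\cos y$ supplies.

For $m=5$ we get $k^2=8$. By (1), the quotient $\cos5y/\cos y=(q^2-5)/4$ has minimum $-5/4$, so we take $c=4/5$. Then $1+\tau=q^2/5$ and $1+\cos kx=p^2/5$ are both squares. The zero set therefore splits into $\{p+q=0\}$, which gives the boundary, and $\{p-q=0\}$, which gives the two interior curves.

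## References

[1] H. Berestycki and L. Nirenberg, *On the method of moving planes and the sliding method*, Bol. Soc. Brasil. Mat. (N.S.) **22** (1991), 1–37.

[2] B. Gidas, W.-M. Ni and L. Nirenberg, *Symmetry and related properties via the maximum principle*, Comm. Math. Phys. **68** (1979), 209–243.

[3] P. Poláčik, *Symmetry of nonnegative solutions of elliptic equations via a result of Serrin*, Comm. Partial Differential Equations **36** (2011), 657–669.

[4] P. Poláčik, *On symmetry of nonnegative solutions of elliptic equations*, Ann. Inst. H. Poincaré Anal. Non Linéaire **29** (2012), 1–19.

[5] P. Poláčik, *A discussion of nonnegative solutions of elliptic equations on symmetric domains*, RIMS Kôkyûroku **1881** (2014), 92–106.

[6] P. Poláčik and S. Terracini, *Nonnegative solutions with a nontrivial nodal set for elliptic equations on smooth symmetric domains*, Proc. Amer. Math. Soc. **142** (2014), 1249–1259; arXiv:1205.1213.
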